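# A modulation equations method for moving solitons and radiation of NLS with error bounds uniform in time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soffer and Zhao computed a moving soliton and its radiation in the nonlinear Schrödinger equation by discretizing the modulation equations, and observed second order accuracy in short-time tests. We construct explicit, fully discrete schemes of any order $p$ for $N$ separating solitons with small radiation in three dimensions. Under the linear decay hypothesis of asymptotic stability theory, we prove that the errors in the frequencies, the velocities and the radiation are $O(\tau^p+h^{m-4})$ uniformly for all $t\ge0$. Here $\tau$ is the time step, $h$ the mesh size and $m$ the regularity of the data. The errors in the positions and phases grow at most linearly. The bounds persist up to any time $T$ on a periodic box of size polynomial in $T$. For the cubic equation they hold on the stable manifold of the soliton, with no spectral assumption, after one initial parameter is adjusted.

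## 1. Introduction

This paper concerns the nonlinear Schrödinger (NLS) equation in three dimensions,
$$i\partial_tu+\Delta u+f(u)=0,\qquad f(u)=\beta(|u|^2)u,\qquad x\in\mathbb R^3,\ t>0,\tag{1.1}$$
where $\beta$ is smooth and real, and $\beta(0)=0$. We are interested in its multichannel solutions
$$u(x,t)=\sum_{j=1}^Ne^{i(\theta_j+v_j\cdot(x-X_j)/2)}\phi_{\omega_j}(x-X_j)+r(x,t).\tag{1.2}$$
Here $\phi_\omega$ is a ground state and $r$ is the radiation. The frequency $\omega_j$, velocity $v_j$, position $X_j$ and phase $\theta_j$ depend on time. Modulation theory describes such solutions by ODEs for the parameters coupled to a dispersive equation for $r$ [10, 17, 20].

Soffer and Zhao [21] turned this description into a numerical method for one moving soliton. They used a semi-implicit leap-frog scheme in time and a Fourier pseudospectral method in space. The modulation equations hold for all times, but the accuracy of the scheme was only tested numerically, at $t=1$, and no error estimate was proved. Interactions between solitons were neglected. A related idea is the freezing method for waves in dissipative equations [7].

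The long-time analysis of numerical methods for NLS has mostly treated the two channels separately. For solitons, Durán and Sanz-Serna [11] found that the leading error term grows linearly in time for conservative schemes and quadratically in general. Orbital stability of discrete solitons over long times was proved in [2, 6]. For solutions that disperse completely, Carles and Su [8] proved error estimates uniform in time for a filtered Lie–Trotter splitting of the defocusing equation. Recently Bal [1] obtained uniform estimates of any order for splitting methods on scattering states of the linear equation with a potential, and showed that they fail on bound states. We know of no error estimate uniform in time for a solution of (1.1) that contains both channels.

Here we prove such an estimate. With tildes denoting numerical values, it reads
$$\sup_{t\ge0}\Big(|\tilde\omega-\omega|+|\tilde v-v|+(1+t)^{1/2}\|\tilde r-r\|_{L^\infty}+\frac{|\tilde X-X|+|\tilde\theta-\theta|}{1+t}\Big)\le C(\tau^p+h^{m-4}).\tag{1.3}$$
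The order $p$ and the number of solitons are arbitrary, and all interactions are retained. The reason for (1.3) is that the scheme propagates free solitons and free waves exactly. Its local error is proportional to their interaction, which is integrable in time.

Several ingredients come from earlier work. We use Baumgarte's constraint stabilization [3], Lawson's integrating factor methods [14], and a frequency filter as in Ignat and Zuazua [13]. Our norms are a variant of those of Rodnianski, Schlag and Soffer [17, 18], who also used local smoothing to control fast waves passing between solitons. From Beceanu [4] we take the comparison of a time-dependent kernel with a frozen one, and the modification of the linearized operator on its discrete subspace.

The results are restricted to three dimensions and small radiation. They do not cover the scheme of [21] itself or its one- and two-dimensional examples, and we report no computations.

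Section 2 derives the modulation equations and states the assumptions. Section 3 presents the method, and Section 4 contains the error estimates. Section 5 treats unstable solitons and the cubic equation.

## 2. Modulation equations

We first write the modulation equations with the radiation kept in the laboratory frame. Then we state our assumptions and relate them to the known theory.

### 2.1. Derivation

We identify $\mathbb C$ with $\mathbb R^2$, so derivatives of $f$ and all operators are real-linear. Let
$$\langle g_1,g_2\rangle=\operatorname{Re}\int g_1\overline{g_2}\,dx,\qquad \Omega(g_1,g_2)=\langle ig_1,g_2\rangle,\qquad \langle t\rangle=(1+|t|^2)^{1/2}.$$
The ground state solves $\Delta\phi_\omega-\omega\phi_\omega+f(\phi_\omega)=0$. For $\sigma=(\omega,v,X,\theta)\in\mathbb R^8$ put
$$\mathcal T_\sigma g(x)=e^{i(\theta+v\cdot(x-X)/2)}g(x-X),\qquad \zeta(\sigma)=(0,0,v,\omega+|v|^2/4).$$
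A free soliton is $\mathcal T_\sigma\phi_\omega$ with $\dot\sigma=\zeta(\sigma)$. Galilean invariance gives
$$e^{is\Delta}\mathcal T_\sigma=\mathcal T_{\sigma+s\zeta(\sigma)}\,e^{is(\Delta-\omega)}.\tag{2.1}$$

For $N$ solitons write $\sigma=(\sigma_1,\dots,\sigma_N)$ and let $\zeta$ act on each block. Set $W_j=\mathcal T_{\sigma_j}\phi_{\omega_j}$, $W=\sum_jW_j$ and $E_j=\partial W_j/\partial\sigma_j$. Then
$$E_j\zeta(\sigma_j)=i\Delta W_j+if(W_j).\tag{2.2}$$
Hence, if $\dot\sigma=\zeta(\sigma)+B$, the function $u=W+r$ solves (1.1) exactly when $\partial_tr=i\Delta r+G$, where
$$G=i\Big[f(W+r)-\sum_jf(W_j)\Big]-\sum_jE_jB_j.\tag{2.3}$$

Let $\partial_a$, $1\le a\le8$, denote the derivatives in the components of $\sigma_j$. The orthogonality conditions are
$$\Gamma_{j,a}(\sigma,r):=\Omega(\partial_aW_j,r)=0.$$
For $N=1$ they are the conditions imposed in [21] on $R=\mathcal T_\sigma^{-1}r$.

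Differentiating (2.2) gives
$$(\partial_aE_j)\zeta=i(\Delta+f'(W_j))\partial_aW_j-E_j\partial_a\zeta.$$
The operator $i(\Delta+f'(W_j))$ is skew with respect to $\Omega$. Therefore
$$\dot\Gamma=-\zeta'(\sigma)^T\Gamma+F-AB,$$
where
$$F_{j,a}=\Big\langle\partial_aW_j,\ f(W+r)-\sum_{j'}f(W_{j'})-f'(W_j)r\Big\rangle,$$
$$(AB)_{j,a}=\sum_{j'}\Omega(\partial_aW_j,E_{j'}B_{j'})-\Omega\big((\partial_aE_j)B_j,r\big).$$

The usual choice is $AB=F$. We add the residual of the constraint, as in [3], and obtain the *stabilized modulation equations*
$$\dot\sigma=\zeta(\sigma)+B(\sigma,r),\qquad \partial_tr=i\Delta r+G(\sigma,r),\qquad B:=A^{-1}(F+\Gamma).\tag{2.4}$$
Their solutions satisfy
$$\dot\Gamma=-(1+\zeta'(\sigma)^T)\Gamma.\tag{2.5}$$
Thus $\Gamma(0)=0$ implies $\Gamma\equiv0$, and for $N=1$ the system is then equivalent to that of [21]. The matrix $\zeta'$ only couples $(\omega,v)$ to $(X,\theta)$. So (2.5) is triangular, and its propagator is $O(\langle t-s\rangle e^{-(t-s)})$ as long as $v$ is bounded.

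### 2.2. Assumptions and brief review

For an integer $k\ge0$ and $q\in\{1,2,\infty\}$, define
$$\|g\|_{k,q}=\big\|\,x\mapsto\|g\|_{H^k(\{|\cdot-x|<1\})}\big\|_{L^q(\mathbb R^3)}.$$
We use the following elementary properties.

- The norm $\|\cdot\|_{k,2}$ is equivalent to the $H^k$ norm, and $\|g\|_{k,\infty}\lesssim\|g\|_{k,2}\lesssim\|g\|_{k,1}$.
- Convolution with an $L^1$ kernel is bounded in each norm.
- For $k\ge2$ we have $\|g\|_{L^\infty}\lesssim\|g\|_{k,\infty}$, and $\|g_1g_2\|_{k,q}\lesssim\|g_1\|_{k,q_1}\|g_2\|_{k,q_2}$ when $1/q=1/q_1+1/q_2$.

Unitarity for $|t|\le1$ and the $L^1\to L^\infty$ estimate for $|t|\ge1$ give
$$\|e^{it\Delta}g\|_{k,\infty}\lesssim\langle t\rangle^{-3/2}\|g\|_{k,1}.\tag{2.6}$$

Fix an order $p\ge1$, an even integer $m\ge2p+4$, values $(\omega_j^0,v_j^0)$ and a number $c_0>0$.

**(A1)** Near each $\omega_j^0$ there is a smooth family of positive radial ground states $\phi_\omega$. All derivatives of $\phi_\omega(y)$ in $(\omega,y)$ are $O(e^{-c|y|})$ for some $c>0$, and $\partial_\omega\|\phi_\omega\|_{L^2}^2\ne0$.

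The linearized operator $\mathcal L_\omega=i(\Delta-\omega+f'(\phi_\omega))$ preserves the space
$$\mathcal N_\omega=\operatorname{span}_{\mathbb R}\{\partial_\omega\phi_\omega,\ i\phi_\omega,\ iy\phi_\omega,\ \nabla\phi_\omega\},$$
and $\mathcal L_\omega^2=0$ on it. The only nonzero pairings of these generators are
$$\Omega(\partial_\omega\phi_\omega,i\phi_\omega)=\tfrac12\partial_\omega\|\phi_\omega\|_{L^2}^2,\qquad \Omega(iy_a\phi_\omega,\partial_{y_a}\phi_\omega)=\tfrac12\|\phi_\omega\|_{L^2}^2.$$
So $\Omega$ is nondegenerate on $\mathcal N_\omega$. Let $P_\omega$ be the $\Omega$-orthogonal projection onto $\mathcal N_\omega$. It commutes with $\mathcal L_\omega$.

**(A2)** With $w(y)=\langle y\rangle^{-2}$, at each $\omega=\omega_j^0$,
$$\|w\,e^{t\mathcal L_\omega}(1-P_\omega)\,w\|_{L^2\to L^2}\lesssim\langle t\rangle^{-3/2},\qquad t\ge0.\tag{2.7}$$

**(A3)** The data $(\sigma^0,r_0)$ satisfy $\Gamma(\sigma^0,r_0)=0$, $\|r_0\|_{m,1}\le\varepsilon$, and
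$$|X_j^0-X_{j'}^0+t(v_j^0-v_{j'}^0)|\ge\varepsilon^{-1}+c_0t,\qquad t\ge0,\ j\ne j'.$$

Estimate (2.7) is the linear input of the asymptotic stability theory on which [21] rests. It is known for a linearly stable ground state when the generalized kernel of $\mathcal L_\omega$ is $\mathcal N_\omega$, there is no other eigenvalue, and the thresholds are not resonances [10, 18]. In Section 4 we take it as a hypothesis. The separation condition in (A3) is that of [17].

Constants in $\lesssim$ depend only on $\beta,N,p,m,c_0$, the values $(\omega_j^0,v_j^0)$, and the filter and Runge–Kutta coefficients chosen below. They never depend on time, on $\varepsilon$, or on the discretization parameters.

## 3. Numerical method

We define the method first on the grid $h\mathbb Z^3$ and then on a periodic box.

### 3.1. For the whole space

Fix $\gamma\in(0,1)$. Choose a real radial $\chi\in C_c^\infty$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$, whose inverse Fourier transform satisfies
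$$|\check\chi(x)|+|\Delta\check\chi(x)|\lesssim e^{-|x|^\gamma}.$$
A cutoff function of Gevrey order less than $1/\gamma$ has this property.

For a cutoff frequency $K$, let $\Pi=\chi(D/K)$, where $D=-i\nabla$. Its quadrature version is
$$\Pi_hg(x)=h^3\sum_{x'\in h\mathbb Z^3}K^3\check\chi(K(x-x'))\,g(x').$$
Let $B_h$ be obtained from $B$ by replacing the integrals in $A,F,\Gamma$ with the sums $h^3\sum_{h\mathbb Z^3}$. Let $G_h$ be (2.3) with $B_h$ in place of $B$.

Take any explicit Runge–Kutta method $(a_{ll'},b_l,c_l)$ of order $p$, with $c_l=\sum_{l'}a_{ll'}$. Put $t_n=n\tau$ and start from $(\sigma^0,r^0)=(\sigma^0,\Pi_hr_0)$. A step of length $s$ from $(\sigma^n,r^n)$ has the stages
$$\begin{aligned}
\sigma^{(l)}&=\sigma^n+s\sum_{l'<l}a_{ll'}\big(\zeta(\sigma^{(l')})+B^{(l')}\big),\\
r^{(l)}&=e^{ic_ls\Delta}r^n+s\sum_{l'<l}a_{ll'}e^{i(c_l-c_{l'})s\Delta}\Pi_hG^{(l')},
\end{aligned}\tag{3.1}$$
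where $(B^{(l)},G^{(l)})=(B_h,G_h)(\sigma^{(l)},r^{(l)})$. Its result is
$$\begin{aligned}
\tilde\sigma(t_n+s)&=\sigma^n+s\sum_lb_l\big(\zeta(\sigma^{(l)})+B^{(l)}\big),\\
\tilde r(t_n+s)&=e^{is\Delta}r^n+s\sum_lb_le^{i(1-c_l)s\Delta}\Pi_hG^{(l)}.
\end{aligned}\tag{3.2}$$
The scheme takes $s=\tau$ and sets $(\sigma^{n+1},r^{n+1})=(\tilde\sigma,\tilde r)(t_{n+1})$. The values $0\le s\le\tau$ define a continuous interpolant, which is used in the analysis. Every $r^n$ has Fourier support in $|\xi|\le2K$, so it is determined by its grid values when $2hK<\pi$.

### 3.2. For a bounded domain

Let $\mathcal D_L=[-L,L)^3$ with $L\in h\mathbb N$. The periodic scheme is (3.1)–(3.2) for $2L$-periodic grid functions. The functions $r_0$ and $G_h$ are evaluated at the grid points of $\mathcal D_L$ and extended periodically. The sums in $A,F,\Gamma$ run over these points. The multipliers $\chi(\xi/K)$ and $e^{-is|\xi|^2}$ are applied by the discrete Fourier transform. We denote the result by $(\sigma_L^n,r_L^n)$.

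In this scheme we replace $\beta$ by a smooth compactly supported function that agrees with it on $[0,(1+\sum_j\max\phi_{\omega_j^0})^2]$. This changes neither the exact solution nor the whole-space numerical solution considered below.

**Remark 3.1.** Each stage requires a fixed number of fast Fourier transforms and one linear system of size $8N$. We regard $\phi_\omega$ and its derivatives as known. Algorithms for them are given in [21], and for the cubic equation they follow from one profile by scaling.

**Remark 3.2.** For $N=1$ and $r_0=0$ the scheme is exact, because $B_h$ and $G_h$ vanish and $\zeta$ is constant along the free motion.

## 4. Convergence results

We state the estimates first. Their proof uses bounds for the vector field, a bound for the defect of one step, and a linear decay estimate that allows for the filter.

### 4.1. Main theorems

The discretization parameters are subject to
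$$K\ge\eta^{-1},\qquad \tau K^2\le\eta,\qquad hK\le\eta,\tag{4.1}$$
and we set
$$\delta=\tau^p+K^{4-m}.$$
For small $\tau$ and $h$ one may take $K=\eta\min(\tau^{-1/2},h^{-1})$. Then $\delta\lesssim\tau^p+h^{m-4}$, with no relation required between $\tau$ and $h$.

**Theorem 4.1.** *Assume (A1) and (A2). There is $\eta>0$ such that the following holds whenever (A3) holds with $\varepsilon\le\eta$ and (4.1) is satisfied. The solution $(\sigma,r)$ of (2.4) and the numerical solution $(\tilde\sigma,\tilde r)$ exist for all $t\ge0$, and*
$$\|\tilde r(t)\|_{H^m}+\langle t\rangle^{3/2}\|\tilde r(t)\|_{L^\infty}\lesssim\varepsilon,\tag{4.2}$$
$$|\tilde\omega-\omega|+|\tilde v-v|+\langle t\rangle^{1/2}\|\tilde r-r\|_{L^\infty}+\langle t\rangle^{-1}\big(|\tilde X-X|+|\tilde\theta-\theta|\big)\lesssim\varepsilon\delta,\tag{4.3}$$
$$\|\tilde r(t)-r(t)\|_{H^4}\lesssim\varepsilon\delta\,|\log\delta|^{1/2}.\tag{4.4}$$
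*As $t\to\infty$, the quantities $\tilde\omega$, $\tilde v$ and $e^{-it\Delta}\tilde r$ converge, the last in $H^m$. Their limits differ from the exact limits by $O(\varepsilon\delta)$, $O(\varepsilon\delta)$ and, in $H^4$, $O(\varepsilon\delta|\log\delta|^{1/2})$.*

**Theorem 4.2.** *In the setting of Theorem 4.1 there is a constant $C_*$ with the following property. If $T\ge1$ and*
$$L\ge4\max_j|X_j^0|+C_*(K^2T)^{1/\gamma},$$
*then the periodic scheme is well defined for $t_n\le T$, and*
$$|\sigma_L^n-\sigma^n|+\max_{x\in h\mathbb Z^3\cap\mathcal D_{L/2}}|r_L^n(x)-r^n(x)|\le e^{-K^2T}.$$
*In particular it satisfies (4.3) at these times and grid points, with $\delta$ in place of $\varepsilon\delta$ and a constant independent of $T$.*

Two observations complement these statements.

1. The factor $\langle t\rangle$ for positions and phases cannot be removed unless the limiting frequencies and velocities are reproduced exactly. For the full solution, (4.3) gives an $L^\infty$ error $O(\varepsilon\delta\langle t\rangle)$.
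2. The proof shows that $|\dot\omega|+|\dot v|\lesssim\varepsilon\langle t\rangle^{-3}$. A periodic computation up to $T=\delta^{-1/2}$ therefore gives the exact limiting frequencies and velocities within $O(\delta)$. With $h\sim K^{-1}\sim\tau^{1/2}$ and $m=2p+4$, the numbers of steps and grid points are polynomial in $1/\delta$.

### 4.2. Bounds for the vector field

Let $\iota(\sigma)=\max_{j\ne j'}|X_j-X_{j'}|^{-4}$, with $\iota=0$ if $N=1$. Call $(\sigma,r)$ *admissible* if $|(\omega,v)-(\omega^0,v^0)|$, $\iota(\sigma)$ and $\|r\|_{m,2}$ are at most a small fixed $\eta_0$. Let $M(\sigma)$ be the block diagonal matrix with blocks $\Omega(\partial_aW_j,\partial_{a'}W_j)$, and put
$$V_\omega=if'(\phi_\omega)-P_\omega,\qquad \mathcal V(\sigma)=\sum_j\mathcal T_{\sigma_j}V_{\omega_j}\mathcal T_{\sigma_j}^{-1}.$$

**Lemma 4.3.** *Let $k\in[4,m]$ be even, and measure pairs $(B,G)$ by $|B|+\|G\|_{k,1}$. On the admissible set the following hold.*

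*(i) For $\nu\ge0$ and $\nu'\ge1$,*
$$\partial_\sigma^\nu(B,G)=O(\iota+\|r\|_{k,\infty}),$$
$$\partial_\sigma^\nu\partial_r^{\nu'}(B,G)[z_1,\dots,z_{\nu'}]=O\big(\|z_1\|_{k,\infty}\|z_2\|_{k,2}\cdots\|z_{\nu'}\|_{k,2}\big).$$
*The same bounds hold for $(B_h,G_h)$, uniformly for small $h$. Moreover $(B_h-B,G_h-G)=O\big(h^m(\iota+\|r\|_{m,\infty})\big)$.*

*(ii) We have $B=M^{-1}\Gamma+B_2$ and $G=\mathcal V(\sigma)r+G_2$, where*
$$|B_2|+|\partial_\sigma B_2|\lesssim\iota+\|r\|_{4,\infty}^2,\qquad |\partial_rB_2\,z|\lesssim(\iota+\|r\|_{4,\infty})\|z\|_{4,\infty},$$
$$\|G_2\|_{k,1}\lesssim\iota+\|r\|_{k,2}\|r\|_{k,\infty},\qquad \|\partial_rG_2\,z\|_{k,1}\lesssim(\iota+\|r\|_{k,2})\|z\|_{k,\infty}.$$

*Proof.* Write
$$\begin{aligned}
f(W+r)-\sum_jf(W_j)={}&\sum_jf'(W_j)r+\Big[f(W)-\sum_jf(W_j)\Big]+\Big[f'(W)-\sum_jf'(W_j)\Big]r\\
&+\big[f(W+r)-f(W)-f'(W)r-f(r)\big]+f(r).
\end{aligned}$$
The function $f$ vanishes to third order at $0$. By Taylor's formula, up to smooth coefficients depending on the $W_j$ and $r$:

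- each term of the first two brackets contains two factors $W_j,W_{j'}$ with $j\ne j'$;
- the third bracket contains one factor $W$ and two factors $r$;
- $f(r)$ contains three factors $r$.

The coefficients are bounded in $\|\cdot\|_{k,\infty}$. By (A1), $W_j$ and its $\sigma$-derivatives are bounded in $\|\cdot\|_{k,1}$, and products of two such functions with $j\ne j'$ are $O(\iota)$. For cubic terms we use
$$\|z_1z_2z_3\|_{k,1}\lesssim\|z_1\|_{k,\infty}\|z_2\|_{k,2}\|z_3\|_{k,2}.$$

In $F$, every term is paired with the localized function $\partial_aW_j$, and the term $f'(W_j)r$ cancels. Thus $F$ satisfies the bounds claimed for $B_2$. Also $\Gamma$ is linear in $r$ with localized coefficients, and $A=M+O(\iota+\|r\|_{4,\infty})$ is affine in $r$. The matrix $M$ is uniformly invertible, because the range of $E_j$ is $\mathcal T_{\sigma_j}\mathcal N_{\omega_j}$. Hence
$$B_2=A^{-1}F+(A^{-1}-M^{-1})\Gamma$$
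has the stated bounds.

Since $E_j(M^{-1}\Gamma)_j=\mathcal T_{\sigma_j}P_{\omega_j}\mathcal T_{\sigma_j}^{-1}r$, the remainder $G_2$ consists of $i$ times the last four terms of the decomposition, and of $-\sum_jE_jB_{2,j}$. The product estimates now give the bounds for $G_2$ and, after differentiation, those for $(B,G)$ in (i).

Finally, Poisson summation gives
$$\Big|h^3\sum_{h\mathbb Z^3}g-\int g\Big|\lesssim h^k\|g\|_{k,1},\qquad k\ge4.$$
So the grid sum is a uniformly bounded functional for $\|\cdot\|_{4,1}$, and it is accurate to order $h^m$ for $\|\cdot\|_{m,1}$. This proves the claims for $(B_h,G_h)$. ∎

We also need three multiplier bounds. For $k\ge0$, even $k'\in[4,m]$ and $hK\le1$,
$$\begin{gathered}
\|(\Pi_h-\Pi)g\|_{k,q}\lesssim K^kh^{k'}\|g\|_{k',q},\qquad \|\Pi_hg\|_{k,q}\lesssim K^{(k-k')_+}\|g\|_{k',q},\\
\|(1-\Pi)g\|_{4,q}\lesssim K^{4-m}\|g\|_{m,q}.
\end{gathered}\tag{4.5}$$
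For the first, Poisson summation gives $(\Pi_h-\Pi)g=\sum\Pi(e^{i\xi_0\cdot x}g)$, summed over the nonzero $\xi_0\in(2\pi/h)\mathbb Z^3$. Each term is the multiplier $\chi(\xi/K)|\xi-\xi_0|^{-k'}$ applied to $e^{i\xi_0\cdot x}(-\Delta)^{k'/2}g$. Since $|\xi_0|>4K$, the kernel of this multiplier and its derivatives up to order $k$ are $O(K^k|\xi_0|^{-k'})$ in $L^1$. The sum converges because $k'\ge4$. The other two bounds follow from this one and Bernstein's inequalities.

### 4.3. The defect of one step

**Lemma 4.4.** *Let $(\sigma^n,r^n)$ be admissible with $\eta_0/2$ in place of $\eta_0$, and put $\Lambda=\iota(\sigma^n)+\|r^n\|_{m,\infty}$. If (4.1) holds with $\eta$ small, the step is well defined, and on $[t_n,t_{n+1}]$*
$$\dot{\tilde\sigma}=\zeta(\tilde\sigma)+B(\tilde\sigma,\tilde r)+d_\sigma,\qquad \partial_t\tilde r=i\Delta\tilde r+\Pi G(\tilde\sigma,\tilde r)+d_r,\tag{4.6}$$
*with*
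$$|d_\sigma|+\|d_r\|_{m,1}\lesssim\eta\Lambda,\qquad |d_\sigma|+\|d_r-(1-\Pi)G(\tilde\sigma,\tilde r)\|_{4,1}\lesssim\delta\Lambda.\tag{4.7}$$

The first bound in (4.7) loses no derivatives and will give stability. The second gives the order.

*Proof.* Say that a function $g$ of $s\in[0,\tau]$ belongs to $S_q(\Lambda)$ if
$$\|\partial_s^\nu g\|_{k,q}\lesssim_\nu\Lambda K^{(k+2\nu-m)_+}\qquad\text{for all }\nu\ge0\text{ and all even }k\in[4,m].$$
An $\mathbb R^{8N}$-valued function belongs to $S(\Lambda)$ if it satisfies this bound with $k=4$. For fixed real $c$ we have four rules.

(a) *$e^{ics\Delta}r^n\in S_\infty(\Lambda)\cap S_2(1)$.* On functions with Fourier support in $|\xi|\le2K$, the operator $e^{ics\Delta}$ is convolution with a kernel bounded in $L^1$, because $\tau K^2\le1$. Now apply Bernstein's inequality.

(b) *If $g\in S_1(\Lambda)$, then $e^{ics\Delta}\Pi_hg\in S_1(\Lambda)$.* Suppose $\nu_1$ derivatives fall on the exponential and $\nu_2$ on $g$. Use (4.5) with $k'=\min(k+2\nu_1,m)$. The resulting power of $K$ is
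$$(k+2\nu_1-m)_++(k'+2\nu_2-m)_+=(k+2\nu_1+2\nu_2-m)_+.$$

(c) *The maps $g\mapsto sg$ and $g\mapsto s\partial_sg$ preserve the classes,* because $sK^2\le1$.

(d) *Suppose $\sigma(s)=\sigma^n+cs\zeta(\sigma^n)+y(s)$ with $y\in S(\Lambda)$ and $y(0)=0$. Suppose $r(s)\in S_\infty(\Lambda)\cap S_2(1)$, and that the pair is admissible. Then $B_h(\sigma,r)$ and $\zeta(\sigma)-\zeta(\sigma^n)$ lie in $S(\Lambda)$, and $G_h(\sigma,r)\in S_1(\Lambda)$.* Apply the chain rule, Lemma 4.3(i) and $\iota(\sigma(s))\lesssim\iota(\sigma^n)$. Every term has a factor $\Lambda$. The powers of $K$ combine as required, since $\nu\mapsto(k+2\nu-m)_+$ is superadditive for $k\le m$. The difference $\zeta(\sigma)-\zeta(\sigma^n)$ is a polynomial in $y$ without constant term.

By induction over the stages, each pair $(\sigma^{(l)},r^{(l)})$, and also $(\tilde\sigma,\tilde r)$, has the form in (d). These pairs are admissible, because $e^{ics\Delta}$ preserves the $H^m$ norm and all other increments are $O(\tau)$.

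Consider the time defects
$$\hat d_\sigma=\dot{\tilde\sigma}-\zeta(\tilde\sigma)-B_h(\tilde\sigma,\tilde r),$$
$$\hat d_r=\partial_s\Big(s\sum_lb_le^{-ic_ls\Delta}\Pi_hG^{(l)}\Big)-e^{-is\Delta}\Pi_hG_h(\tilde\sigma,\tilde r).$$
By (b)–(d), they belong to $S(\Lambda)$ and $S_1(\Lambda)$.

In the variables $(\sigma,e^{-is\Delta}r)$, the scheme is the given Runge–Kutta method applied to a smooth ODE on $\mathbb R^{8N}$ times the band-limited subspace of $H^m$. By the order conditions [12], $\hat d_\sigma$ and $\hat d_r$ vanish to order $p$ at $s=0$. Taylor's formula with $(\nu,k)=(1,m)$, and then with $(\nu,k)=(p,4)$, gives
$$|\hat d_\sigma|+\|\hat d_r\|_{m,1}\lesssim\tau K^2\Lambda,\qquad |\hat d_\sigma|+\|\hat d_r\|_{4,1}\lesssim\tau^p\Lambda.$$
The second estimate uses $4+2p\le m$. Finally,
$$d_\sigma=\hat d_\sigma+B_h-B,\qquad d_r=e^{is\Delta}\hat d_r+\Pi_h(G_h-G)+(\Pi_h-\Pi)G.$$
Lemma 4.3(i) and (4.5) with $k'=m$ give (4.7). ∎

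### 4.4. A linear decay estimate

In the next statement $\Pi$ may also be the identity, in which case we put $K=\infty$.

**Proposition 4.5.** *Assume (A1) and (A2). Let $k\in\{4,m\}$ and $\kappa\in\{1/2,3/2\}$. There is $\eta_1>0$ with the following property. Suppose $\sigma(t)$ is continuous and piecewise $C^1$ on $[0,T]$, and*
$$|\dot\sigma-\zeta(\sigma)|+|(\omega,v)-(\omega^0,v^0)|+\iota(\sigma)+K^{-1}\le\eta_1.$$
*If $z\in C([0,T];H^k)$ solves*
$$z(t)=z_0(t)+\int_0^te^{i(t-s)\Delta}\Pi\mathcal V(\sigma(s))z(s)\,ds,\tag{4.8}$$
*then, with a constant independent of $T$,*
$$\sup_{[0,T]}\langle t\rangle^\kappa\|z(t)\|_{k,\infty}\lesssim\sup_{[0,T]}\langle t\rangle^\kappa\|z_0(t)\|_{k,\infty}.$$

*Proof.* **Step 1: localized equations.** Write $V_\omega=wU_\omega w$. The operator $U_\omega$ is bounded on $H^k$ and Lipschitz in $\omega$. Put $g_j(t)=w\mathcal T_{\sigma_j(t)}^{-1}z(t)$, and define $g_j^0$ in the same way from $z_0$. Then $g=g^0+\mathcal Kg$, where the Volterra operator $\mathcal K$ has the kernel
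$$\mathcal K_{jj'}(t,s)=w\,\mathcal T_{\sigma_j(t)}^{-1}\,\Pi\, e^{i(t-s)\Delta}\,\mathcal T_{\sigma_{j'}(s)}\,w\,U_{\omega_{j'}(s)}.$$
Let $\mathcal K^0$ be the diagonal convolution operator with the kernels
$$\mathcal K_j^0(\lambda)=w\,e^{i\lambda(\Delta-\omega_j^0)}\,w\,U_{\omega_j^0}.$$
Since $\|w\|_{k,2}<\infty$, (2.6) shows that both kernels are $O(\langle t-s\rangle^{-3/2})$ as operators on $H^k$.

**Step 2: the frozen resolvent.** At $\omega=\omega_j^0$ we have $i(\Delta-\omega)+V_\omega=\mathcal L_\omega-P_\omega$. By Duhamel's formula, $(1+\mathcal R)(1-\mathcal K^0)=1$, where $\mathcal R$ is convolution with
$$\mathcal R_j(\lambda)=w\,e^{\lambda(\mathcal L_\omega-P_\omega)}\,wU_\omega.$$
Here
$$e^{\lambda(\mathcal L_\omega-P_\omega)}=e^{\lambda\mathcal L_\omega}(1-P_\omega)+e^{-\lambda}(1+\lambda\mathcal L_\omega)P_\omega.$$
Elliptic regularity gives
$$\|wg\|_{H^k}\lesssim\sum_{\nu\le k/2}\|w\mathcal L_\omega^\nu g\|_{L^2},$$
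and $\|w^{-1}\mathcal L_\omega^\nu wg\|_{L^2}\lesssim\|g\|_{H^k}$ for $\nu\le k/2$. Commuting $\mathcal L_\omega^\nu$ with the group, we deduce from (2.7) that
$$\|\mathcal R_j(\lambda)\|_{H^k\to H^k}\lesssim\langle\lambda\rangle^{-3/2}.$$

**Step 3: comparison on bounded time intervals.** Fix an integer $n_0\ge1$ and a large $K_0$. We claim that for $\eta_1$ small, every $s$, and every fixed $g\in(H^k)^N$,
$$\int_s^{\min(s+n_0+1,T)}\|(\mathcal K-\mathcal K^0)(t,s)g\|_{H^k}\,dt\le\vartheta\|g\|_{H^k},\qquad \vartheta=C(n_0)K_0^{-1/2}+C(n_0,K_0)\eta_1^{1/4}.\tag{4.9}$$
Replacing $U_{\omega_{j'}(s)}$ by $U_{\omega_{j'}^0}$ costs $O(\eta_1)$. Split
$$wU_{\omega_{j'}^0}g_{j'}=q_1+q_2,\qquad q_1=\chi(D/K_0)\,wU_{\omega_{j'}^0}g_{j'}.$$

Both $q_2$ and $\mathcal T_{\sigma_{j'}(s)}q_2$ have frequencies at least $K_0/2$. We use the local smoothing estimate [5]
$$\int_{\mathbb R}\big\|\langle x-X\rangle^{-1}|D|^{1/2}e^{i\lambda\Delta}q\big\|_{L^2}^2\,d\lambda\lesssim\|q\|_{L^2}^2,$$
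which is uniform in $X$. On the interval in (4.9),
$$\langle x-X_j(t)\rangle^{-2}\le C(n_0)\langle x-X_j(s)\rangle^{-1}.$$
Apply the estimate to $|D|^{-1/2}$ times each derivative of order at most $k$. It follows that $q_2$ contributes at most $C(n_0)K_0^{-1/2}\|g\|_{H^k}$ through each of the two kernels.

For $K$ large, $\Pi$ is the identity on $\mathcal T_{\sigma_{j'}(s)}q_1$. Let $\lambda=t-s$. By (2.1),
$$e^{i\lambda\Delta}\mathcal T_{\sigma_{j'}(s)}q_1=\mathcal T_{\sigma_*}q_*,\qquad \sigma_*=\sigma_{j'}(s)+\lambda\zeta(\sigma_{j'}(s)),\qquad q_*=e^{i\lambda(\Delta-\omega_{j'}(s))}q_1.$$
Since $q_1$ is band-limited and $\langle y\rangle w$ is bounded with all its derivatives,
$$\|\langle y\rangle q_*\|_{H^{k+1}}\le C(n_0,K_0)\|g\|_{H^k}.$$
Also $|\sigma_*-\sigma_{j'}(t)|\le C(n_0)\eta_1$.

If $j=j'$, then $\mathcal T_{\sigma_j(t)}^{-1}\mathcal T_{\sigma_*}$ is a translation, a boost and a phase rotation, each of size at most $C(n_0)\eta_1$. The mean value theorem bounds the difference from the frozen kernel by $C(n_0,K_0)\eta_1\|g\|_{H^k}$.

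If $j\ne j'$, the two centres are at distance at least $\eta_1^{-1/4}/2$. The weights then give the bound $C(n_0,K_0)\eta_1^{1/4}\|g\|_{H^k}$. This proves (4.9).

**Step 4: summation.** Let $\varrho(n)=(1+n/n_0)^\kappa$ and
$$[g]=\sup_{n\ge0}\varrho(n)\int_{[n,n+1]\cap[0,T]}\|g(t)\|_{H^k}\,dt.$$
If $0\le n-n'\le n_0$, then $\varrho(n)/\varrho(n')\le2^\kappa$. Moreover,
$$\sum_{0\le n'<n-n_0}\langle n-n'\rangle^{-3/2}\frac{\varrho(n)}{\varrho(n')}\lesssim n_0^{-1/2}.$$
Indeed, the ratio is bounded for $n'\ge n/2$. The terms with $n'<n/2$ contribute at most a constant times $n^{-3/2}\varrho(n)\sum_{n'\le n}\varrho(n')^{-1}$. For $n>n_0$ this is $O(n_0^{-1/2})$ when $\kappa=3/2$, and $O(n^{-1/2})$ when $\kappa=1/2$.

Steps 1–3 therefore give, with constants independent of $n_0$,
$$[\mathcal Rg]\lesssim[g],\qquad [(\mathcal K-\mathcal K^0)g]\lesssim(n_0\vartheta+n_0^{-1/2})[g].$$
Choose $n_0$ large, then $K_0$ large, then $\eta_1$ small. The identity
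$$g=(1+\mathcal R)\big(g^0+(\mathcal K-\mathcal K^0)g\big)$$
yields $[g]\lesssim[g^0]\lesssim\sup\langle t\rangle^\kappa\|z_0\|_{k,\infty}$. Finally, (4.8) and (2.6) give
$$\|z(t)-z_0(t)\|_{k,\infty}\lesssim\int_0^t\langle t-s\rangle^{-3/2}\|g(s)\|_{H^k}\,ds\lesssim\langle t\rangle^{-\kappa}[g].\qquad∎$$

### 4.5. Proof of Theorem 4.1

**Step 1: global decay.** We treat both solutions at once and drop the tildes. The exact solution exists locally in $\mathbb R^{8N}\times H^m$ by Lemma 4.3, and satisfies (4.6) with $\Pi=1$ and zero defects. For it, this step is essentially the theorem of [17].

Put
$$\mathcal M=\sup_{[0,T]}\big(\|r\|_{m,2}+\langle t\rangle^{3/2}\|r\|_{m,\infty}\big),$$
and suppose that on $[0,T]$
$$\mathcal M+|(\omega,v)-(\omega^0,v^0)|+\langle t\rangle^{-1}|X-X^0-tv^0|\le\sqrt\varepsilon.\tag{4.10}$$
This holds strictly at $t=0$, by (4.5). By (A3), the solitons stay at distance at least $(\varepsilon^{-1}+c_0t)/2$, so $\iota\lesssim\varepsilon\langle t\rangle^{-3}$.

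Lemmas 4.3 and 4.4 give
$$|\dot\sigma-\zeta(\sigma)|+\|\Pi G+d_r\|_{m,1}\lesssim(\varepsilon+\mathcal M)\langle t\rangle^{-3/2},$$
$$\|\Pi G_2+d_r\|_{m,1}\lesssim\big(\varepsilon+(\sqrt\varepsilon+\eta)\mathcal M\big)\langle t\rangle^{-3/2}.$$
Apply Proposition 4.5 with $(k,\kappa)=(m,3/2)$ and
$$z_0=e^{it\Delta}r(0)+\int_0^te^{i(t-s)\Delta}(\Pi G_2+d_r)\,ds.$$
It bounds $\langle t\rangle^{3/2}\|r\|_{m,\infty}$ by a constant times $\varepsilon+(\sqrt\varepsilon+\eta)\mathcal M$. The full forcing $\Pi G+d_r$ is then bounded by $\langle t\rangle^{-3/2}$ times the same quantity, and Duhamel's formula in $H^m$ bounds $\|r\|_{m,2}$.

For small $\eta$ we conclude that $\mathcal M\lesssim\varepsilon$. Integrating the equation for $\sigma$ shows that the left side of (4.10) is $O(\varepsilon)$. By continuity, both solutions are global and satisfy
$$\|r\|_{m,2}\lesssim\varepsilon,\qquad \|r\|_{m,\infty}+|\dot\sigma-\zeta(\sigma)|\lesssim\varepsilon\langle t\rangle^{-3/2},\qquad \iota\lesssim\varepsilon\langle t\rangle^{-3}.\tag{4.11}$$
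This proves (4.2). The limits exist because the derivatives of $\omega$, $v$ and $e^{-it\Delta}r$ are integrable. For the exact solution $\Gamma=0$, so $B=B_2=O(\varepsilon\langle t\rangle^{-3})$.

**Step 2: the constraint residual.** We restore the tildes and put $d=d_r-(1-\Pi)G(\tilde\sigma,\tilde r)$. The numerical solution solves (2.4) with the added forcing $(d_\sigma,d)$. By (4.7) and (4.11),
$$|d_\sigma|+\|d\|_{4,1}\lesssim\varepsilon\delta\langle t\rangle^{-3/2}.$$
By (4.5), $\|\tilde r(0)-r_0\|_{4,1}\lesssim\varepsilon\delta$. Hence $\tilde\Gamma=\Gamma(\tilde\sigma,\tilde r)$ solves (2.5) with initial value $O(\varepsilon\delta)$ and forcing $O(\varepsilon\delta\langle t\rangle^{-3/2})$. Therefore
$$|\tilde\Gamma(t)|\lesssim\varepsilon\delta\langle t\rangle^{-3/2}.\tag{4.12}$$

**Step 3: the errors.** Let $z=\tilde r-r$ and
$$\mathcal E=\sup_{t\ge0}\big(\langle t\rangle^{1/2}\|z\|_{4,\infty}+\langle t\rangle^{-1}|\tilde\sigma-\sigma|\big).$$
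This is finite by (4.11). We have $\partial_tz=i\Delta z+\mathcal V(\sigma)z+H$, where
$$H=\big[G(\tilde\sigma,\tilde r)-G(\sigma,\tilde r)\big]+\big[G_2(\sigma,\tilde r)-G_2(\sigma,r)\big]+d.$$
The parameter bounds in (4.10) are convex conditions. So $\iota\lesssim\varepsilon\langle t\rangle^{-3}$ on the whole segment from $\sigma(t)$ to $\tilde\sigma(t)$, even when this segment is long. Lemma 4.3 and the mean value theorem give
$$\|H\|_{4,1}\lesssim\varepsilon\langle t\rangle^{-3/2}|\tilde\sigma-\sigma|+\varepsilon\|z\|_{4,\infty}+\varepsilon\delta\langle t\rangle^{-3/2}\lesssim\varepsilon(\mathcal E+\delta)\langle t\rangle^{-1/2}.\tag{4.13}$$
Proposition 4.5 with $\Pi=1$ and $(k,\kappa)=(4,1/2)$ yields
$$\langle t\rangle^{1/2}\|z\|_{4,\infty}\lesssim\varepsilon(\mathcal E+\delta).\tag{4.14}$$

The rate $\langle t\rangle^{-1/2}$ is not integrable, so for the parameters we use the structure of $B$. Since $\Gamma(\sigma,r)=0$,
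$$B(\tilde\sigma,\tilde r)-B(\sigma,r)=M(\tilde\sigma)^{-1}\tilde\Gamma+B_2(\tilde\sigma,\tilde r)-B_2(\sigma,r).$$
By (4.12) and Lemma 4.3(ii), this is bounded by a constant times
$$\varepsilon\delta\langle t\rangle^{-3/2}+\varepsilon\langle t\rangle^{-3}|\tilde\sigma-\sigma|+\varepsilon\langle t\rangle^{-3/2}\|z\|_{4,\infty}\lesssim\varepsilon\delta\langle t\rangle^{-3/2}+\varepsilon\mathcal E\langle t\rangle^{-2}.$$
This bound and that for $d_\sigma$ are integrable. The $(\omega,v)$ components of $\zeta$ vanish, and its other components depend only on $(\omega,v)$. Two integrations give
$$|\tilde\omega-\omega|+|\tilde v-v|\lesssim\varepsilon(\mathcal E+\delta),\qquad |\tilde\sigma-\sigma|\lesssim\varepsilon(\mathcal E+\delta)\langle t\rangle.$$
Together with (4.14), this gives $\mathcal E\lesssim\varepsilon(\mathcal E+\delta)$. Hence $\mathcal E\lesssim\varepsilon\delta$, and (4.3) follows.

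**Step 4: the Sobolev error.** Put $H_*=\mathcal V(\sigma)z+H$, so that $\partial_tz=i\Delta z+H_*$. Steps 1 and 3 give
$$\|H_*\|_{4,1}\lesssim\varepsilon\min\big(\delta\langle t\rangle^{-1/2},\langle t\rangle^{-3/2}\big).$$
Expand the square and use (2.6) and Young's inequality:
$$\begin{aligned}
\Big\|\int_0^te^{-is\Delta}H_*(s)\,ds\Big\|_{H^4}^2&\lesssim\iint\langle s-s'\rangle^{-3/2}\|H_*(s)\|_{4,1}\|H_*(s')\|_{4,1}\,ds\,ds'\\
&\lesssim\int_0^\infty\|H_*\|_{4,1}^2\,ds\lesssim\varepsilon^2\delta^2|\log\delta|.
\end{aligned}$$
This proves (4.4). Letting $t\to\infty$ in (4.3) and (4.4) gives the statements about the limits. ∎

### 4.6. Proof of Theorem 4.2

Regard both numerical solutions as functions on $h\mathbb Z^3$. Define
$$\varpi(x)=\exp\big(\operatorname{dist}(x,\mathcal D_{L/2})^\gamma\big),\qquad |g|_\varpi=\sup_{h\mathbb Z^3}|g|/\varpi.$$
Then $\varpi(x+x')\le\varpi(x)e^{|x'|^\gamma}$.

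In both schemes the filter is lattice convolution with $h^3K^3\check\chi(Kx)$. On the band-limited functions that occur, $e^{is\Delta}$ equals $e^{is\Delta_K}$, where $\Delta_K$ is the lattice convolution with symbol $-|\xi|^2\chi(\xi/2K)$. By the decay of $\check\chi$ and $\Delta\check\chi$, the filter and $\Delta_K$ have norms $O(1)$ and $O(K^2)$ for $|\cdot|_\varpi$. Hence $e^{is\Delta_K}$ has norm at most $e^{C|s|K^2}$.

For large $C_*$, (4.11) shows that the soliton centres of the whole-space scheme stay in $\mathcal D_{L/4}$ up to time $T$. By (A1), the sums $h^3\sum|\partial_\sigma^\nu W_j|\varpi$ are therefore bounded. Their parts outside $\mathcal D_L$ are $O(b)$, where $b=e^{-(L/2)^\gamma}$.

Consider corresponding stages of the two schemes, and suppose that their distance
$$Y=|\sigma_L-\sigma|+|r_L-r|_\varpi$$
is small. The modified $f$ is bounded with all its derivatives, and the whole-space stage $r$ is bounded. Changing first $\sigma$ and then $r$, we see that the two values of $(A,F,\Gamma)$ differ by $O(Y+b)$. Thus the periodic matrix $A$ is invertible, and the two values of $B_h$ differ by $O(Y+b)$.

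Inside $\mathcal D_L$, the two values of $G_h$ differ by $O((Y+b)\varpi)$. Outside $\mathcal D_L$, both are bounded and $\varpi\ge1/b$. So they differ by $O(Y+b)$ in $|\cdot|_\varpi$.

Let $Y_n$ be the distance at time $t_n$. Going through the stages, we obtain
$$Y_0\lesssim b,\qquad Y_{n+1}\le(1+C\tau K^2)Y_n+C\tau b,$$
as long as $Y_n$ is small. Hence $Y_n\lesssim be^{CK^2T}$ for $t_n\le T$. For large $C_*$ this gives $Y_n\le e^{-K^2T}$, which also closes the induction. Finally, $\varpi=1$ on $\mathcal D_{L/2}$ and $e^{-K^2T}\lesssim\delta T^{-1/2}$. ∎

## 5. Unstable solitons and the cubic equation

The cubic soliton in three dimensions is unstable, so (A2) fails for it. The estimates survive on its stable manifold, provided the unstable component of the numerical data is adjusted.

Let $N=1$, and write $\mathcal L$ and $P$ for the operators at $\omega^0$. We replace (A2) by the following assumption.

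**(A2′)** There are $\mu>0$ and Schwartz functions $\psi^\pm$ with $\mathcal L\psi^\pm=\pm\mu\psi^\pm$ and $\Omega(\psi^-,\psi^+)=1$. Estimate (2.7) holds with $1-P-P^+$ in place of $1-P$, where $P^+g=\Omega(\psi^-,g)\psi^+$.

**Theorem 5.1.** *Assume (A1) and (A2′). There is $\eta>0$ such that, for all data satisfying (A3) with $\varepsilon\le\eta$, there is $\alpha=O(\varepsilon)$ with the following property. For all $(\tau,h,K)$ satisfying (4.1) there is $\tilde\alpha$ with*
$$|\tilde\alpha-\alpha|\lesssim\varepsilon\delta$$
*such that the conclusions of Theorems 4.1 and 4.2 hold for the exact solution with initial radiation $r_0+\alpha\mathcal T_{\sigma^0}\psi^+$ and the schemes with initial radiation $r_0+\tilde\alpha\mathcal T_{\sigma^0}\psi^+$.*

*Proof.* The functions $\psi^\pm=\mu^{-2}\mathcal L^2\psi^\pm$ are $\Omega$-orthogonal to $\mathcal N_{\omega^0}$. So the modified data still satisfy $\Gamma=0$. Along a path $\sigma(t)$, write $z^+(t)=\Omega(\mathcal T_{\sigma(t)}\psi^-,z(t))$.

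**Step 1: linear estimates.** The proof of Proposition 4.5 applies with $V_\omega-2\mu P^+$ in place of $V_\omega$, because
$$e^{\lambda(\mathcal L-P-2\mu P^+)}=e^{\lambda\mathcal L}(1-P-P^+)+e^{-\lambda}(1+\lambda\mathcal L)P+e^{-\mu\lambda}P^+.$$
Move the compensating term $2\mu z^+\mathcal T_\sigma\psi^+$ into the forcing. Solutions of (4.8) then satisfy
$$\sup\langle t\rangle^\kappa\|z\|_{k,\infty}\lesssim\sup\langle t\rangle^\kappa\big(\|z_0\|_{k,\infty}+|z^+|\big).\tag{5.1}$$

Next suppose that $\partial_tz=i\Delta z+\Pi\mathcal V(\sigma)z+H$. Differentiating (2.1) gives
$$\frac d{dt}\mathcal T_\sigma\psi^-=i\Delta\mathcal T_\sigma\psi^--\mathcal T_\sigma i(\Delta-\omega)\psi^-+O(|\dot\sigma-\zeta|)$$
in $\|\cdot\|_{4,1}$. For $\Pi=1$, $H=0$ and $\dot\sigma=\zeta$, it follows that
$$\dot z^+=-\Omega(\mathcal L_\omega\psi^-,\mathcal T_\sigma^{-1}z)-\Omega(\psi^-,P_\omega\mathcal T_\sigma^{-1}z).$$
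This equals $\mu z^+$ at $\omega=\omega^0$. In general, therefore,
$$|\dot z^+-\mu z^+|\lesssim\big(|\dot\sigma-\zeta|+|\omega-\omega^0|+K^{-1}\big)\|z\|_{4,\infty}+\|H\|_{4,\infty}.\tag{5.2}$$

**Step 2: choice of the parameters.** Consider either the exact or the numerical solution. The value $r^+(0)$ is an affine function of the parameter, with slope $1$ or $1+O(\delta)$. The parameters with $|r^+(0)|\le\varepsilon$ form an interval $I$ contained in $[-C\varepsilon,C\varepsilon]$.

As long as $\langle t\rangle^{3/2}|r^+|\le\varepsilon$, Step 1 of Section 4.5 applies with (5.1) and gives (4.11). Then (5.2) and (4.7) give
$$|\dot r^+-\mu r^+|\lesssim\eta\varepsilon\langle t\rangle^{-3/2}.$$
For small $\eta$, the function $\langle t\rangle^{3/2}|r^+|$ thus crosses the level $\varepsilon$ with positive one-sided derivatives whenever it reaches it.

The solution depends continuously on the parameter over bounded time intervals. Hence the parameters that lead to an exit with $r^+>0$, and those that lead to an exit with $r^+<0$, form disjoint relatively open subsets of $I$. Each subset contains an endpoint. Since $I$ is connected, some parameter leads to no exit. This defines $\alpha$ and $\tilde\alpha$, and both solutions satisfy (4.11) for all times.

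**Step 3: the errors.** Estimates (4.12) and (4.13) are unchanged. For $z=\tilde r-r$, the function $z^+$ along the exact path is bounded. Integrating (5.2) backwards from infinity, with $\Pi=1$, gives
$$|z^+(t)|\lesssim\varepsilon(\mathcal E+\delta)\langle t\rangle^{-1/2}.$$
We have $z(0)=(\tilde\alpha-\alpha)\mathcal T_{\sigma^0}\psi^++O(\varepsilon\delta)$ in $\|\cdot\|_{4,1}$. Consequently
$$|\tilde\alpha-\alpha|+\|z(0)\|_{4,1}\lesssim\varepsilon(\mathcal E+\delta).$$
Now (5.1) gives (4.14), and the rest of Section 4.5 applies unchanged. Section 4.6 uses only (A1) and (4.11), so it applies as well. ∎

**Corollary 5.2.** *Theorem 5.1 holds for $i\partial_tu+\Delta u+|u|^2u=0$ in $\mathbb R^3$, for every $\omega^0>0$.*

*Proof.* Since $\phi_\omega(y)=\sqrt\omega\,\phi_1(\sqrt\omega y)$, (A1) holds. Schlag [19] proved the following under the spectral conditions of that paper, which exclude other eigenvalues on the imaginary axis and threshold resonances. The discrete spectrum of $\mathcal L$ consists of $0$, with generalized kernel $\mathcal N_{\omega^0}$, and a pair of simple real eigenvalues $\pm\mu$. On the continuous spectral subspace, $e^{t\mathcal L}$ is uniformly bounded in $L^2$ and is $O(|t|^{-3/2})$ from $L^1$ to $L^\infty$.

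These spectral conditions are now theorems, with computer-assisted proofs. The gap property is due to Costin, Huang and Schlag [9] in the radial case and to Li and Yang [15] in general. Embedded eigenvalues were excluded by Li and Yang [16].

The eigenfunctions $\psi^\pm$ are smooth and decay exponentially. The simplicity of $\pm\mu$ allows the normalization $\Omega(\psi^-,\psi^+)=1$, and the $\psi^-$ component decays exponentially in time. This gives (A2′). ∎

**Remark 5.3.** The proof locates $\tilde\alpha$ by bisection on the sign of $r^+$ at the exit time. Following the solution for a time $T$ requires $\tilde\alpha$ to exponential precision in $T$, as for any unstable orbit. No such adjustment is needed in Theorems 4.1 and 4.2.
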